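\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\M}{\mathcal M}
\newcommand{\lam}{\lambda}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\Res}{Res}

\title{A short proof of the omega results for the divisor and circle problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\noindent The error terms in the divisor and circle problems are
\[
\Delta(x)=\sum_{n\le x}d(n)-x\log x-(2\gamma-1)x,
\qquad
P(x)=\sum_{n\le x}r(n)-\pi x,
\]
where $d(n)$ counts the divisors of $n$ and $r(n)$ counts the integer
solutions of $a^2+b^2=n$. We abbreviate the $j$-fold logarithm to $\log_j$.
For positive $g$, the statements $f=\Omega_+(g)$, $f=\Omega_-(g)$ and
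$f=\Omega(g)$ say that $f$, $-f$ and $|f|$ respectively exceed a fixed
positive multiple of $g$ at arbitrarily large $x$.

Improving on G.H. Hardy \cite{Hardy} and J.L. Hafner \cite{Hafner},
K. Soundararajan \cite{Sound} proved in 2003 that
\[
\Delta(x)=\Omega\Big((x\log x)^{\frac14}(\log_2x)^{\frac34(2^{4/3}-1)}
(\log_3x)^{-\frac58}\Big),
\]
and that the same holds for $P(x)$ with $2^{1/3}$ in place of $2^{4/3}$.
Using the resonance method, A. Sourmelidis \cite{Sour} and K. Mahatab
\cite{Mah} raised the exponent $-\frac58$ to $-\frac38$. In 2026
Y. Lamzouri \cite{Lam} removed the factor involving $\log_3x$ and determined
the signs. The purpose of this note is to give a simpler proof of
Soundararajan's theorem. The argument yields it directly in Lamzouri's
stronger form.

\begin{theorem}\label{T1}
As $x\to\infty$,
\[
\Delta(x)=\Omega_+\Big((x\log x)^{\frac14}(\log_2x)^{\frac34(2^{4/3}-1)}\Big)
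\]
and
\[
P(x)=\Omega_-\Big((x\log x)^{\frac14}(\log_2x)^{\frac34(2^{1/3}-1)}\Big).
\]
\end{theorem}

The Piltz divisor problem can be treated in the same way. For a fixed integer
$k\ge2$ write $\zeta(s)^k=\sum_n d_k(n)n^{-s}$ and
\[
\Delta_k(x)=\sum_{n\le x}d_k(n)-\Res_{s=1}\ \zeta(s)^k\frac{x^s}{s}.
\]
We recover the second theorem of \cite{Sound} in the following sharper form.
It is due to N. Karak and K. Mahatab \cite{KM} when $k\not\equiv1\pmod 4$,
and appears in \cite{Sour, Mah} when $k\equiv1\pmod4$.

\begin{theorem}\label{T2}
Put
\[
\Phi_k(x)=(x\log x)^{\frac{k-1}{2k}}
(\log_2x)^{\frac{k+1}{2k}(k^{2k/(k+1)}-1)}.
\]
Then $\Delta_k=\Omega_+(\Phi_k)$ for $k\equiv2,3,4\pmod8$, and
$\Delta_k=\Omega_-(\Phi_k)$ for $k\equiv0,6,7\pmod8$. For $k\equiv1\pmod4$ we
have $\Delta_k(x)=\Omega\big(\Phi_k(x)(\log_3x)^{-\frac{k+1}{4k}}\big)$.
\end{theorem}

Let us explain what is simplified, taking $\Delta$ as the example. Like the
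earlier authors we start from Voronoi's formula, which reduces the problem to
a sum $F(x)=\sum f(n)\cos(\lam_nx-\pi/4)$ with $f(n)$ essentially
$d(n)n^{-3/4}$. Two steps remain.

The first is to show that, given any set $\M$ of $M$ indices, $F(x)$ reaches
the size $\sum_{m\in\M}f(m)$ at some $x$ with $\log x$ roughly $M$.
Soundararajan's insight was that positivity keeps the other terms from
interfering. He removes the phase $-\pi/4$ with one Fej\'er kernel, applies
Dirichlet's approximation theorem, and averages over dilates with a second
Fej\'er kernel. Lamzouri saw that the phase may be kept because it is less
than a right angle. He integrates $F$ against a resonator and a Gamma density
whose Fourier transform lies in a sector. We also keep the phase, but need no
resonator and no kernel adapted to it. The box principle gives $2^M$ points at
which the terms in $\M$ are roughly aligned. We cut this set into its upper
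and lower halves, and repeat. The cross term at each cut is an average of
values of $F$, and an inequality for two complex numbers shows that these
values cannot all be small.

The second step is to find a good set $\M$. In \cite{Sound, Sour, Mah} this
rests on the Sathe--Selberg estimates for integers with a prescribed number of
prime factors. In \cite{Lam} it rests on a theorem of R. Balasubramanian and
K. Ramachandra \cite{BR}, proved by the Selberg--Delange method. In either
case the counting argument has to be adapted for $r(n)$. We use no counting
theorem. If the decreasing rearrangement of $d(n)n^{-3/4}$ were eventually too
small, then $\sum d(n)^{4/3}n^{-1-\delta}$ would grow more slowly as
$\delta\to0$ than its Euler product allows. This produces good sets for
infinitely many $M$, where the counting theorems produce them at every scale,
but an omega result asks for no more.

The proof of Theorem \ref{T1} is complete at the end of \S3. Besides Voronoi's
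formula and elementary properties of $d(n)$ and $r(n)$, it uses only the
estimates of Euler and Dirichlet
\begin{equation}\label{primes}
\sum_p\frac1{p^{1+\delta}}=\log\frac1\delta+O(1),\qquad
\sum_{p\equiv1\ (4)}\frac1{p^{1+\delta}}=\frac12\log\frac1\delta+O(1)
\qquad(0<\delta\le\tfrac12).
\end{equation}

Lemma \ref{key} below is a variant of Theorem 1.2 of \cite{Lam} with a
different proof. The quadratic form in that proof is of a kind familiar from
the Hal\'asz--Montgomery method. Choosing the $M$ largest coefficients was
proposed in \cite{Sound} and carried out in \cite{Lam}, and the exponent
$2^{4/3}-1$ occurs already in Y.-K. Lau's work \cite{Lau} on the limiting
distribution of $x^{-1/4}\Delta(x)$.

\section{The key Lemma}

\noindent In this section
\[
F(x)=\sum_{n=1}^\infty f(n)\cos(\lam_nx+\beta),
\]
where $f(n)\ge0$, $S=\sum_nf(n)$ is finite, the $\lam_n$ are real, and
$-\pi/4\le\beta\le\pi/4$.

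\begin{lemma}\label{key}
Let $\M$ be a set of $M\ge1$ positive integers, and let $X>0$ and $V\ge0$. If
$F(x)\le V$ throughout $[X,6^MX]$, then
\[
\sum_{m\in\M}f(m)\le16V+4(7/8)^MS.
\]
\end{lemma}

\begin{proof}
For a non-empty set $A\subset\{X,2X,\dots,6^MX\}$ define
\[
z_n(A)=\frac1{|A|}\sum_{x\in A}e^{i\lam_nx},\qquad
E(A)=\sum_nf(n)|z_n(A)|^2.
\]
We show by induction on $j$ that
\begin{equation}\label{halving}
E(A)\le4V+(7/8)^jS\qquad\text{whenever }|A|=2^j.
\end{equation}
If $j=0$ then $E(A)=S$. If $j\ge1$, let $B$ consist of the $2^{j-1}$ largest
elements of $A$ and let $C$ consist of the others. For complex $u$ and $v$ we
have
\[
\re(u\bar v)=\cos\beta\,\re(e^{i\beta}u\bar v)
+\sin\beta\,\im(e^{i\beta}u\bar v),
\]
and the last term is at most $\frac34|uv|\le\frac38(|u|^2+|v|^2)$. Hence
\[
\Big|\frac{u+v}2\Big|^2\le\frac7{16}\big(|u|^2+|v|^2\big)
+\frac{\cos\beta}2\re(e^{i\beta}u\bar v).
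\]
Take $u=z_n(B)$ and $v=z_n(C)$, so that $(u+v)/2=z_n(A)$. Multiplying by
$f(n)$ and summing gives
\[
E(A)\le\frac7{16}\big(E(B)+E(C)\big)
+\frac{\cos\beta}{2|B||C|}\sum_{x\in B}\sum_{y\in C}F(x-y).
\]
Every difference $x-y$ here lies in $[X,6^MX]$. So the right side is at most
$\frac78\big(4V+(7/8)^{j-1}S\big)+\frac12V$, which proves \eqref{halving}.

Now partition the unit circle into three equal arcs, and classify the points
$x=X,2X,\dots,6^MX$ according to the arc containing $e^{i\lam_mx}$ for each
$m\in\M$. There are $3^M$ classes, so one of them contains a set $A$ of $2^M$
points. A point of an arc has component at least $\cos(\pi/3)=\frac12$ in the
direction of the midpoint of that arc. Therefore $|z_m(A)|\ge\frac12$ for
$m\in\M$, and $E(A)\ge\frac14\sum_{m\in\M}f(m)$. Comparing this with
\eqref{halving} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{T1}}

\noindent The set $\M$ is supplied by the following observation.

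\begin{lemma}\label{large}
Fix $q>1$ and $\kappa>1$. Suppose that $0\le a(n)\ll n^{-1/(2q)}$ and
\begin{equation}\label{moment}
\sum_{n=1}^\infty a(n)^qn^{-\delta}\gg\delta^{-\kappa}
\qquad(0<\delta\le\tfrac12).
\end{equation}
Then for infinitely many $M$ there is a set $\M$ of $M$ positive integers, all
of size $O(M^2)$, such that
\[
\sum_{m\in\M}a(m)\gg M^{1-\frac1q}(\log M)^{\frac{\kappa-1}q}.
\]
\end{lemma}

\begin{proof}
List the non-zero terms $a(n)$ as $b_1\ge b_2\ge\cdots$. Suppose that
$b_M^q=o((\log M)^{\kappa-1}/M)$. Then
$\sum_{n\le t}a(n)^q\le\sum_{M\le t}b_M^q=o((\log t)^\kappa)$. Since
$\delta\int_1^\infty(\log t)^\kappa t^{-1-\delta}dt
=\Gamma(\kappa+1)\delta^{-\kappa}$, partial summation makes the left side of
\eqref{moment} $o(\delta^{-\kappa})$ as $\delta\to0$, a contradiction.

Thus $b_M\gg M^{-1/q}(\log M)^{(\kappa-1)/q}$ for infinitely many $M$. For
such $M$ let $\M$ be the set of indices of $b_1,\dots,b_M$. The sum over $\M$
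is at least $Mb_M$. Each $m\in\M$ satisfies
$M^{-1/q}\ll a(m)\ll m^{-1/(2q)}$, so that $m\ll M^2$.
\end{proof}

We treat the two problems together, with the notation below.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c|c}
 & H(x) & a(n) & \lam_n & \beta & \kappa\\ \hline
\text{divisor} & \pi\sqrt2\,x^{-1/2}\Delta(x^2) & d(n)n^{-3/4}
 & 4\pi\sqrt n & -\pi/4 & 2^{4/3}\\
\text{circle} & -\pi x^{-1/2}P(x^2) & r(n)n^{-3/4}
 & 2\pi\sqrt n & \pi/4 & 2^{1/3}
\end{array}
\]
In both cases the truncated Voronoi formula (see \cite[\S12.4]{Tit} and
\cite[Chapters 3 and 13]{Ivic}) states that, for fixed $\epsilon>0$, $x\ge2$
and $1\le N\ll x^2$,
\begin{equation}\label{voronoi}
H(x)=\sum_{n\le N}a(n)\cos(\lam_nx+\beta)
+O\big(x^{\frac12+\epsilon}N^{-\frac12}\big).
\end{equation}

Let $\mathcal P$ be the set of all primes in the divisor case, and the set of
primes $p\equiv1\pmod4$ in the circle case. If $n$ is a product of $\nu$
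distinct primes from $\mathcal P$, then $a(n)\ge2^\nu n^{-3/4}$. By
\eqref{primes},
\[
\sum_na(n)^{\frac43}n^{-\delta}
\ge\prod_{p\in\mathcal P}\Big(1+\frac{2^{4/3}}{p^{1+\delta}}\Big)
\gg\delta^{-\kappa}.
\]
Also $r(n)\le4d(n)\ll n^\epsilon$, so Lemma \ref{large} applies with
$q=\frac43$. Let $\M$ be one of the sets it provides, with $M$ large. Put
\[
X=36^M,\qquad I=[X-1,X^{3/2}+1],\qquad W=\sup_{x\in I}\max(H(x),0),
\]
and note that $6^MX=X^{3/2}$.

With $N=X^2$ the error in \eqref{voronoi} is $O(1)$ on $I$. Let $h=M^{-2}$,
replace $x$ by $x+u+v$ in \eqref{voronoi}, and average over $u,v\in[-h,h]$.
For $X\le x\le6^MX$ this gives
\[
\sum_{n\le X^2}f(n)\cos(\lam_nx+\beta)\le W+O(1),
\qquad f(n)=a(n)\Big(\frac{\sin h\lam_n}{h\lam_n}\Big)^2.
\]
Set $f(n)=0$ for $n>X^2$. Then $S\le h^{-2}\sum_na(n)\lam_n^{-2}\ll M^4$. For
$m\in\M$ we have $m\le X^2$ and $h\lam_m\ll1/M$, so $f(m)\ge a(m)/2$. Lemmas
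\ref{key} and \ref{large} now show that
\[
M^{\frac14}(\log M)^{\frac34(\kappa-1)}\ll\sum_{m\in\M}f(m)
\ll W+1+(7/8)^MM^4\ll W+1.
\]
Since $\log x\asymp M$ on $I$, there is a point $x\in I$ with
$H(x)\gg(\log x)^{\frac14}(\log_2x)^{\frac34(\kappa-1)}$. As $M$ may be taken
arbitrarily large, both parts of Theorem \ref{T1} follow. \qed

\section{Proof of Theorem \ref{T2}}

\noindent Implied constants may now depend on $k$. We put
$q=2k/(k+1)$, $\kappa=k^q$, and
\[
H(x)=\frac{\pi\sqrt k\,\Delta_k(x^k)}{x^{(k-1)/2}},\qquad
a(n)=\frac{d_k(n)}{n^{1/q}},\qquad
\lam_n=2\pi kn^{\frac1k},\qquad \beta=\frac{k-3}4\pi.
\]
As in \cite{Sound}, a smoothed formula takes the place of \eqref{voronoi}.

\begin{proposition}\label{smooth}
Fix a smooth real function $K$ supported in $[-1,1]$. Uniformly for $x\ge2$
and $R\ge1$,
\[
\int K(u)H\Big(x+\frac uR\Big)du
=\sum_{n=1}^\infty a(n)\int K(u)
\cos\Big(\lam_n\Big(x+\frac uR\Big)+\beta\Big)du
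+O\big(x^{-\frac12}R^{\frac k2}\big).
\]
\end{proposition}

We first deduce the theorem. Let $K_0=g*g$, where $g\ge0$ is smooth, even,
supported in $[-\frac12,\frac12]$ and of integral $1$. The function
$\widehat K_0(\xi)=\int K_0(u)\cos(\xi u)\,du$ is non-negative, decays faster
than any power of $\xi$, and exceeds $\frac12$ for $|\xi|\le1$. By
\eqref{primes},
\begin{equation}\label{euler}
\sum_{n\text{ squarefree}}a(n)^qn^{-\delta}
=\prod_p\Big(1+\frac\kappa{p^{1+\delta}}\Big)\gg\delta^{-\kappa}.
\end{equation}

Suppose that $k\not\equiv1\pmod4$. Then
$\cos(\theta+\beta)=\sigma\cos(\theta+\beta_0)$ with $|\beta_0|\le\pi/4$,
where $\sigma=1$ for $k\equiv2,3,4\pmod8$ and $\sigma=-1$ for
$k\equiv0,6,7\pmod8$. Take $\M$ from Lemma \ref{large}, define $X$ and $I$ as
in \S3, and let $R=\max_{m\in\M}\lam_m$, so that $R^k\ll M^2$. For
$X\le x\le6^MX$ the Proposition gives
\[
\sigma\int K_0(u)H\Big(x+\frac uR\Big)du
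=\sum_nf(n)\cos(\lam_nx+\beta_0)+O(1),
\qquad f(n)=a(n)\widehat K_0\Big(\frac{\lam_n}R\Big).
\]
Here $f(m)\ge a(m)/2$ on $\M$, and $S\ll\sum_na(n)(R/\lam_n)^k\ll M^2$. As in
\S3, Lemma \ref{key} yields a point $x\in I$ with
$\sigma H(x)\gg M^{1-1/q}(\log M)^{(\kappa-1)/q}$. Since $M\asymp\log x$, this
says that $\sigma\Delta_k(x^k)\gg\Phi_k(x^k)$.

Suppose next that $k\equiv1\pmod4$, so that
$\cos(\theta+\beta)=\pm\sin\theta$. In this case we want $\M$ to lie in a
dyadic interval. Choose a squarefree $n$ at random, with probability
proportional to its term in \eqref{euler}. The events $p\mid n$ are
independent and have probabilities at most $\kappa p^{-1-\delta}$, so the
number of prime factors of $n$ has variance $O(\log(1/\delta))$. By
Chebyshev's inequality this number, and hence $d_k(n)$, takes some one value
with probability $\gg(\log(1/\delta))^{-1/2}$. Let $T(N)$ be the maximum of
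$\sum_{m\in\M}a(m)^q$ over sets $\M\subset[N,2N)$ on which $d_k$ is constant.
We have shown that
\[
\sum_{j\ge0}T(2^j)2^{-j\delta}\gg\delta^{-\kappa}(\log(1/\delta))^{-\frac12}.
\]
This rules out $T(2^j)=o(j^{\kappa-1}(\log j)^{-1/2})$, for then the terms
$j\le\delta^{-1/2}$ would contribute $O(\delta^{-\kappa/2})$ and the others
$o(\delta^{-\kappa}(\log(1/\delta))^{-1/2})$. On the sets in question $a(m)^q$
varies by a factor of at most $2$. So for arbitrarily large $N=2^j$ there is a
set $\M\subset[N,2N)$, of size $M\ge1$ say, on which
\[
a(m)^q\gg M^{-1}(\log N)^{\kappa-1}(\log_2N)^{-\frac12}.
\]
Since $a(m)^q\ll m^{-1/2}$, we have $M\le N\ll M^2$.

Define $X$, $I$ and $R$ as before. We turn the sines into cosines with an odd
weight, as is done in \cite{KM}, where the device is credited to
A. Bondarenko and K. Seip. Take $K=\mp K_0'$ and integrate by parts. The series
in the Proposition becomes
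\[
\sum_nf(n)\cos(\lam_nx),\qquad
f(n)=a(n)\frac{\lam_n}R\widehat K_0\Big(\frac{\lam_n}R\Big),
\]
and it is $O(1+\sup_I|H|)$ on $[X,6^MX]$. Again $S\ll M^2$. For $m\in\M$ we
have $\frac12\le\lam_m/R\le1$, so $f(m)\ge a(m)/4$. Lemma \ref{key} therefore
gives
\[
\sup_I|H|\gg M^{1-\frac1q}(\log M)^{\frac{\kappa-1}q}(\log_2M)^{-\frac1{2q}},
\]
which is the remaining assertion of Theorem \ref{T2}.

We turn to the Proposition. Stationary phase can be avoided by the classical
device of comparing a product of gamma factors with a single one (compare
\cite{CN}).

\begin{proof}[Proof of Proposition \ref{smooth}]
The function $\Psi(z)=\int K(u)(x+u/R)^{-z}du$ is entire. Repeated integration
by parts shows that, in any fixed vertical strip and for any fixed $\ell\ge0$,
\begin{equation}\label{decay}
\Psi(z)\ll x^{-\re z}\Big(1+\frac{|\im z|}{xR}\Big)^{-\ell}.
\end{equation}
Write $z=\frac{k-1}2-ks$. By Perron's formula, the left side of the
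Proposition equals $\frac1{2\pi i}\int_{(2)}\pi\sqrt k\,\zeta(s)^k\Psi(z)\,ds/s$
minus the residue of the integrand at $s=1$. Shift the contour to
$\re s=-1/k$, where $\re z=(k+1)/2$. The residue at $s=0$ is $O(x^{-1/2})$.
With $\zeta(s)=\chi(s)\zeta(1-s)$ and
$\chi(s)=2(2\pi)^{s-1}\sin(\pi s/2)\Gamma(1-s)$, we arrive at
\begin{equation}\label{dual}
\sum_n\frac{d_k(n)}{2\pi i}\int_{(-1/k)}
\frac{\pi\sqrt k\,\chi(s)^k}{s}\,n^{s-1}\Psi(z)\,ds+O(x^{-\frac12}).
\end{equation}

Let $\re s=-1/k$ and $\im s\ge1$, and let $\approx$ denote equality up to a
factor $1+O(1/|s|)$. Then $2\sin(\pi s/2)\approx e^{i\pi(1-s)/2}$ and
$2\cos(\pi z/2+\beta)\approx e^{i(\pi z/2+\beta)}$, while Stirling's formula
gives
\[
\Gamma(1-s)^k/s\approx-(2\pi)^{\frac{k-1}2}k^{\frac12-z}\Gamma(z).
\]
Since $k(1-s)=z+\frac{k+1}2$ and
$\Gamma(z)\cos(\pi z/2+\beta)\ll|s|^{k/2}$, these combine to give
\begin{equation}\label{gamma}
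\frac{\pi\sqrt k\,\chi(s)^k}s
=k(2\pi k)^{-z}\Gamma(z)\cos\Big(\frac{\pi z}2+\beta\Big)
+O\big(|s|^{\frac k2-1}\big).
\end{equation}
This extends to $\im s\le-1$ by conjugation, and is trivial for
$|\im s|\le1$. By \eqref{decay} and the convergence of
$\sum d_k(n)n^{-1-1/k}$, the error in \eqref{gamma} contributes
$O(x^{-(k+1)/2}(xR)^{k/2})=O(x^{-1/2}R^{k/2})$ to \eqref{dual}. As
$d_k(n)n^{s-1}=a(n)n^{-z/k}$, the main term contributes
\begin{equation}\label{main}
\sum_n\frac{a(n)}{2\pi i}\int_{((k+1)/2)}
\Gamma(z)\cos\Big(\frac{\pi z}2+\beta\Big)\lam_n^{-z}\Psi(z)\,dz.
\end{equation}
Finally, Mellin inversion for $e^{-w}$ shows that, when $\re w>0$,
\[
\frac1{2\pi i}\int_{((k+1)/2)}\Gamma(z)w^{-z}\Psi(z)\,dz
=\int K(u)e^{-w(x+u/R)}du.
\]
By \eqref{decay} and dominated convergence this persists for $w=\mp i\lam_n$.
Multiplying these two identities by $e^{\pm i\beta}/2$ and adding them
identifies \eqref{main} with the series in the Proposition.
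\end{proof}

\end{document}
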